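\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Unique continuation estimates from thick sets]{Unique continuation estimates from thick sets for analytic sub-Laplacians of step two}
\author{Claude}
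\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove quantitative propagation of smallness from arbitrary sets of positive measure for sums of squares of real analytic vector fields that satisfy H\"ormander's condition and have step at most two at one point. Analytic hypoellipticity is not assumed, and the solutions are in general only Gevrey regular. On compact manifolds, their regular coverings, and Lie groups, we deduce time-pointwise unique continuation estimates and spectral inequalities with a constant of the form $e^{K(1+\lambda^p)}$. These hold exactly for thick sensor sets. Thickness also characterizes the exact null-controllability of the fractional heat equations of large order, and the cost-uniform approximate null-controllability of the heat equation itself.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with sub-Laplacians
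\begin{equation}\label{eq:H}
\cH=X_1^*X_1+\dots+X_m^*X_m
\end{equation}
built from real analytic vector fields on a manifold $M$. We ask for which measurable sets $\omega\subset M$, and with which growth of the constant in $\lambda$, one has a \emph{spectral inequality}
\begin{equation}\label{eq:spec}
\forall\lambda\ge0,\ \forall f\in\cE_\lambda(\cH),\quad \|f\|_{L^2(M)}\le c_{\lambda,\omega}\|f\|_{L^2(\omega)}.
\end{equation}
For the Euclidean Laplacian the answer is given by the thick sets, see \cite{Ko,EV,WWZZ}, and there is a general theory for elliptic operators \cite{AEWZ,BM,DLR}. Alphonse and Seelmann \cite{AS} showed that thickness is also the right condition for the Baouendi--Grushin operator $\Delta_x+|x|^{2\gamma}\Delta_y$. They separate variables, prove that the relevant functions are analytic, and then use a local estimate for analytic functions.

For a general sub-Laplacian the variables do not separate and, more seriously, the functions need not be analytic \cite{BG}. The general results concern open sets. They are Bony's uniqueness theorem \cite{Bo} and the quantitative estimates of Laurent and L\'eautaud \cite{LL}. Both propagate information across hypersurfaces, and such an argument cannot start from a set without interior points.

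We prove \eqref{eq:spec} from all thick sets, with $\log c_{\lambda,\omega}$ polynomial in $\lambda$, as soon as the fields and their first brackets span the tangent space at one point. The main step is a local estimate, which we obtain by comparing scales. To a bounded solution and a sub-Riemannian ball of center $z$ and radius $r$ we attach a number $\Lambda(z,r)$. Roughly, the low frequencies of the solution have size $e^{-\Lambda(z,r)}$ in this ball. Gevrey regularity gives $\Lambda(z,r)\gtrsim r^{-2}$ near a set of positive measure on which the solution is very small. Using the hypoelliptic wave equation, we prove that enlarging the ball by a factor $R$ decreases $\Lambda$ by at most a factor $CR^2$. These two exponents cancel exactly. A porosity argument then shows that the second one is strictly smaller than $2$ on average over $z$, and this gives the estimate.

\subsubsection*{Outline of the work}
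The results are stated in Section~\ref{sec:results}. Section~\ref{sec:general} introduces a weak notion of smallness and propagates it between open sets. The comparison of scales is carried out on the free nilpotent group of step two in Section~\ref{sec:group}. Section~\ref{sec:smoothing} contains the smoothing estimates, and Section~\ref{sec:proofs} the proofs of the main results. A lemma on the heat kernel is proved in Appendix~\ref{app}.

\subsubsection*{Notations}
\begin{enumerate}
\item $|E|$ is the measure of a set $E$, and $\widehat v(\xi)=\int v(z)e^{-iz\cdot\xi}\dd z$.
\item $\cE_\lambda(A)$ is the spectral subspace of a selfadjoint operator $A$ for the interval $(-\infty,\lambda]$.
\item $A^t$ is the formal transpose of a differential operator $A$ for the Lebesgue measure.
\item $C\ge1$ and $c>0$ are constants that may change from line to line. They never depend on the solution under consideration or on the large parameters $n$, $N$, $\mu$.
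\end{enumerate}

\section{Statement of the main results}\label{sec:results}

Let $M$ be a connected real analytic manifold of dimension $d$ without boundary, with a positive real analytic density. Let $X_1,\dots,X_m$, $m\ge2$, be real analytic vector fields on $M$. The \emph{step} at a point $z$ is the least $k$ such that the brackets of length at most $k$ span $T_zM$. We assume that
\begin{enumerate}
\item[(H1)] the step is finite at every point;
\item[(H2)] the step is at most two at some point.
\end{enumerate}
By analyticity, the step is then at most two on an open set of full measure. It may be arbitrary elsewhere. Given (H1), condition (H2) holds whenever the fields have rank at least $d-1$ somewhere. This covers operators of Baouendi--Grushin type of any order, contact and quasi-contact structures, and all examples with $d\le3$.

\subsection{Propagation of smallness}
Consider the operator
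\begin{equation}\label{eq:L}
\cL=\sum_{j=1}^mX_j^2+\sum_{j=1}^mb_jX_j+b_0
\end{equation}
with real-valued analytic functions $b_j$. By a \emph{solution} we mean a complex-valued function $u$ with $\cL u=0$.

\begin{thm}\label{thm:local}
There is $\delta=\delta(m)>0$ with the following property. Assume \emph{(H1)} and \emph{(H2)}. Let $\cK\subset M$ be a compact set on which the step is at most $k$, and let $\theta>0$. Then there are $C,c>0$ such that for every solution $u$ with $|u|\le1$ on $M$ and every $N\ge1$,
\[
\bigl|\{z\in\cK:|u(z)|\le e^{-N}\}\bigr|\ge\theta\quad\Longrightarrow\quad\sup_{\cK}|u|\le C\exp\bigl(-cN^{\delta/k}\bigr).
\]
\end{thm}

\begin{rk}
(1) For elliptic equations the conclusion holds with $N$ in place of $N^{\delta/k}$, see \cite{LM}. Here a power loss cannot be avoided, even for open sets. Indeed, the functions $\exp(i\tau y-\tau x^2/2+\sqrt\tau(w-1))$ solve the Baouendi--Goulaouic equation $(\partial_x^2+x^2\partial_y^2+\partial_w^2)u=0$ and are bounded by $1$ on $(-1,1)^3$. They are $O(e^{-c\tau})$ away from $\{x=0\}$ and equal $e^{-\sqrt\tau}$ at the origin.

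(2) Analyticity of the coefficients cannot be replaced by smoothness, since unique continuation may then fail even from open sets \cite{Ba}.
\end{rk}

\subsection{Thick sets and spectral inequalities}
For the global results we also assume that
\begin{enumerate}
\item[(H3)] a group $\Gamma$ of analytic diffeomorphisms of $M$ preserves the density and each $X_j$, and the translates of some compact set under $\Gamma$ cover $M$.
\end{enumerate}
This holds for compact manifolds, their regular coverings, periodic coefficients on $\RR^d$, and left-invariant fields on Lie groups. Under (H1) and (H3), the step has a maximum $k$, and the sub-Riemannian balls $B(z,R)$ are relatively compact. We denote by $\cH$ the Friedrichs realization of \eqref{eq:H} and set
\[
p=\frac{2k}{\delta(m+1)},
\]
where $\delta(m+1)$ is the constant of Theorem~\ref{thm:local} for $m+1$ vector fields.

\begin{dfn}
A measurable set $\omega\subset M$ is \emph{$(\theta,R)$-thick} if $|\omega\cap B(z,R)|\ge\theta$ for all $z\in M$. It is \emph{thick} if this holds for some $\theta,R>0$.
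\end{dfn}

On a compact manifold, thick simply means of positive measure. Our main global result is the following time-pointwise estimate.

\begin{thm}\label{thm:uc}
Assume \emph{(H1)--(H3)}, and let $s\ge1/2$ and $t,\theta,R>0$. There is $K>0$ such that for every $(\theta,R)$-thick set $\omega$ and all $\eps\in(0,1)$ and $g\in L^2(M)$,
\[
\|e^{-t\cH^s}g\|_{L^2(M)}^2\le e^{K(1+|\log\eps|)^{2p}}\|e^{-t\cH^s}g\|_{L^2(\omega)}^2+\eps\|g\|_{L^2(M)}^2.
\]
\end{thm}

\begin{cor}\label{cor:spec}
Assume \emph{(H1)--(H3)}, and let $\theta,R>0$. There is $K>0$ such that for every $(\theta,R)$-thick set $\omega$,
\[
\forall\lambda\ge0,\ \forall f\in\cE_\lambda(\cH),\quad\|f\|_{L^2(M)}^2\le e^{K(1+\lambda^p)}\|f\|_{L^2(\omega)}^2.
\]
Conversely, if the inequality in \eqref{eq:spec} holds for one $\lambda$ with $\cE_\lambda(\cH)\ne\{0\}$, then $\omega$ is thick.
\end{cor}

\begin{rk}
(1) The form of Theorem~\ref{thm:uc} and the passage to Corollary~\ref{cor:spec} are taken from \cite{AS}. The operators treated there, and in the recent work \cite{HWY}, are elliptic almost everywhere and have separated variables. On compact manifolds and for \emph{open} sets $\omega$, the bound $\|\varphi\|_{L^2(M)}\le Ce^{C\lambda^{k/2}}\|\varphi\|_{L^2(\omega)}$ for eigenfunctions is proved in \cite{LL} under (H1) alone.

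(2) Functions in $\cE_\lambda(\cH)$ need not be analytic. Let $Y_1,Y_2$ be the standard fields on the Heisenberg group, with coordinates $(x,y)\in\RR^2\times\RR$. Add a variable $w\in\RR$, and take the fields $\partial_w$, $e^wY_1$, $e^wY_2$ and the density $e^{-4w}\dd w\dd x\dd y$. Then (H1)--(H3) hold. With the Bessel function $K_{i\nu}$, the functions $e^{2w}K_{i\nu}(\sqrt\tau e^w)e^{i\tau y-\tau|x|^2/4}$ are generalized eigenfunctions of energy $4+\nu^2$ for every $\tau>0$. Their superpositions have Fourier transforms in $y$ that may decay only like $e^{-C\sqrt\tau}$.

(3) Two questions are left open. We do not know whether (H2) can be removed. Moreover, our exponent $p$ is not explicit, and we do not expect it to be sharp. For the Baouendi--Grushin operator the optimal exponent is $k/2$, see \cite{AS}, and we do not recover this value.
\end{rk}

\subsection{Applications to control theory}
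Consider the equation
\begin{equation}\label{eq:control}\tag{$E_s$}
\partial_tf+\cH^sf=w\mathbf 1_\omega,\qquad f(0)=f_0\in L^2(M),
\end{equation}
with a control $w\in L^2((0,T)\times\omega)$. It is \emph{exactly null-controllable} in time $T$ if every $f_0$ admits a control with $f(T)=0$. It is \emph{cost-uniformly approximately null-controllable} in time $T$ if for every $\eps\in(0,1)$ there is $C_\eps$ such that every $f_0$ admits a control with $\|w\|\le C_\eps\|f_0\|$ and $\|f(T)\|\le\eps\|f_0\|$.

\begin{thm}\label{thm:control}
Assume \emph{(H1)--(H3)}. Let $T>0$ and let $\omega\subset M$ be measurable.
\begin{enumerate}
\item[$(i)$] For $s>p$, the equation \eqref{eq:control} is exactly null-controllable in time $T$ if and only if $\omega$ is thick.
\item[$(ii)$] For $s\ge1/2$, it is cost-uniformly approximately null-controllable in time $T$ if and only if $\omega$ is thick. One can then take $C_\eps=e^{K(1+|\log\eps|)^{2p}}$ with $K$ independent of $\eps$.
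\end{enumerate}
\end{thm}

\section{General unique continuation estimates}\label{sec:general}

Assumption (H2) is not used in this section. The principle that one should propagate the smallness of low frequencies comes from \cite{LL}. We need a form of it that behaves well under rescaling and changes of variables.

\subsection{A weak notion of smallness}
For integers $n\ge1$, set
\[
|\phi|_n=\max_{|\alpha|\le n}n^{-|\alpha|}\|\partial^\alpha\phi\|_\infty,\qquad\text{so that}\quad|\phi\psi|_n\le2^n|\phi|_n|\psi|_n.
\]
For a bounded function $v$ on a bounded open set $U\subset\RR^d$, let $h(v,U)$ be the least $h\ge0$ such that
\begin{equation}\label{eq:h}
\forall n\ge1,\ \forall\phi\in C_c^\infty(U),\quad\Bigl|\int v\phi\Bigr|\le(nh)^n|\phi|_n.
\end{equation}
Note that $h(v,U)\le C$ if $|v|\le1$. Given a compact subset of an open set, a \emph{cutoff of order $n$} is a smooth function $0\le\chi\le1$ that equals $1$ on the former, is supported in a fixed compact subset of the latter, and satisfies $\|\partial^\alpha\chi\|_\infty\le(Cn)^{|\alpha|}$ for $|\alpha|\le n$. Such functions exist by \cite[Theorem~1.4.2]{Ho}.

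\begin{lem}\label{lem:calc}
Let $|v|\le1$ and $N>0$.
\begin{enumerate}
\item[(a)] If $|v|\le e^{-N}$ on $U$, then $h(v,U)\le C/N$.
\item[(b)] Let $0\le\chi\le1$ be supported in a fixed bounded set and equal $1$ on $U$. If $|\widehat{\chi v}(\xi)|\le e^{-N}$ for $|\xi|\le N$, then $h(v,U)\le C/N$.
\item[(c)] If $\Phi$ is an analytic diffeomorphism near $\overline V$ with $\Phi(V)\subset U$, then $h(v\circ\Phi,V)\le Ch(v,U)$. The constant depends only on $d$, on the width of a complex neighborhood of $\Phi(V)$, and on a bound for $\Phi^{-1}$ there.
\item[(d)] If $\overline V\subset U_1\cup\dots\cup U_l$, then $h(v,V)\le C\max_ih(v,U_i)$.
\item[(e)] If $|\partial^\alpha v|\le C^{|\alpha|+1}\alpha!^k$ on $U$ for all $\alpha$, then $|v|\le C\exp(-c\,h(v,U)^{-1/k})$ on each compact subset of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $e^{-N}\le(n/N)^n$. For (b), apply Parseval's formula to $\int(\chi v)\phi$. The frequencies $|\xi|\le N$ contribute at most $CN^de^{-N}|\phi|_n\le C(2n/N)^n|\phi|_n$. The others contribute at most $CN^{-n}\||\xi|^n\widehat\phi\|_2\le(Cn/N)^n|\phi|_n$.

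For (c), the Taylor polynomial of degree $n$ of $\phi$ at any point is bounded by $e^{dn}|\phi|_n$ on the unit polydisc around that point. The derivatives of $\phi\circ\Phi^{-1}$ up to order $n$ depend only on this polynomial. Cauchy's inequalities therefore give $|\phi\circ\Phi^{-1}|_n\le C^n|\phi|_n$, and the Jacobian costs another factor $C^n$. For (d), write $\phi=\sum_i\phi\chi_i\prod_{j<i}(1-\chi_j)$ with cutoffs $\chi_i$ of order $n$ supported in $U_i$.

For (e), take $\phi=\chi\overline v$ with a cutoff $\chi$ of order $n$. This gives $\int\chi|v|^2\le(Cn^kh)^n$. Choose $n$ close to $ch^{-1/k}$, and pass to the supremum norm using the bound on $\nabla v$.
\end{proof}

\subsection{Propagation between open sets}
By Lemma~\ref{lem:calc}\,(c), the quantity $h(u,U)$ is defined up to a constant factor when $U$ is relatively compact in a coordinate patch of $M$. The next result is a quantitative form of Bony's theorem. It is proved by the duality method of Holmgren and John \cite{Jo}.

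\begin{prop}\label{prop:bony}
Assume \emph{(H1)}, and let $U,V$ be nonempty open sets that are relatively compact in coordinate patches. Then $h(u,V)\le Ch(u,U)$ for all solutions with $|u|\le1$.
\end{prop}

\begin{proof}
Let $M^*$ be the open set of points having a neighborhood $V$ for which the claim holds. It contains $U$. By Lemma~\ref{lem:calc}\,(d), the claim holds for every $V$ that is relatively compact in $M^*$.

Suppose that $F=M\setminus M^*$ is not empty. By the Chow--Rashevskii theorem, some $X_j$ has an integral curve that leaves $F$. By \cite[Th\'eor\`eme~2.1]{Bo}, there is then a coordinate ball in $M^*$ whose boundary meets $F$ at a point where $X_j$ is transversal to it. Straighten a smaller sphere tangent at this point. We obtain analytic coordinates $z=(z',z_d)$ in which $0\in F\subset\{z_d\ge|z'|^2\}$ locally, and $\{z_d=0\}$ is noncharacteristic at $0$.

By the linear Cauchy--Kovalevskaya theorem \cite[Section~9.4]{Ho}, the problem
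\[
\cL^tw=e^{-iz\cdot\xi},\qquad w=\partial_dw=0\ \text{ on }\{z_d=\sigma\},
\]
has a solution $w(z,\sigma)$ that is holomorphic in a fixed neighborhood of $0\in\CC^{d+1}$ and bounded there by $Ce^{C|\xi|}$. Fix a small $a>0$. Take $0\le\vartheta\in C_c^\infty(a,2a)$ with integral $1$ and $|\vartheta|_{n+2}\le C^n$, and put
\[
W(z)=\int_0^\infty\vartheta(z_d+\sigma)w(z,z_d+\sigma)\dd\sigma,\qquad\Theta(z_d)=\int_{z_d}^\infty\vartheta.
\]
Then $\cL^tW=\Theta e^{-iz\cdot\xi}$. Let $\chi$ be a cutoff of order $n+2$ that equals $1$ on a small fixed neighborhood of $\{|z'|^2\le z_d\le2a\}$. Since $\int u\cL^t(\chi W)=0$, we have
\[
\widehat{\chi\Theta u}(\xi)=-\int u\,[\cL^t,\chi]W.
\]
The test function on the right is supported in a fixed compact subset of $M^*$, and its $|\cdot|_n$ norm is at most $C^ne^{C|\xi|}$. Hence $|\widehat{\chi\Theta u}(\xi)|\le(Cnh)^ne^{C|\xi|}$ for every $h>h(u,U)$. We may assume that $h$ is small and take $n=\lfloor c/h\rfloor$. Since $\chi\Theta=1$ near $0$, Lemma~\ref{lem:calc}\,(b) shows that $0\in M^*$. This is a contradiction.
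\end{proof}

\section{Comparison of scales on the free group of step two}\label{sec:group}

In this section, the constants $C,c$ depend only on $m$.

\subsection{Prolegomena}
Let $m'=m(m-1)/2$, $D=m+m'$ and $Q=m+2m'$. The group $G$ is $\RR^D$, with points $z=(x,y)$, $y=(y_{ij})_{i<j}$, and the law
\[
(x,y)(\tilde x,\tilde y)=\bigl(x+\tilde x,\ y_{ij}+\tilde y_{ij}+\tfrac12(x_i\tilde x_j-x_j\tilde x_i)\bigr).
\]
Its dilations are $\delta_r(x,y)=(rx,r^2y)$. Let $Y_j$ be the left-invariant field equal to $\partial_{x_j}$ at $0$, and let $L=\sum Y_j^2$. We write $B(g,r)$ for the sub-Riemannian balls and $B_r=B(0,r)$. On $B_r$ we have $|x_j|<r$ and $|y_{ij}|<r^2$. Multi-indices are split as $\alpha=(\alpha',\alpha'')$ according to $z=(x,y)$.

\begin{dfn}
A smooth function $v$ on $(-1/\eps,1/\eps)^D$ is \emph{$\eps$-admissible} if $|v|\le1$ and $(L+\cR)v=0$ for some operator $\cR=\sum_{|\nu|\le2}a_\nu\partial^\nu$ whose coefficients are holomorphic and bounded by $\eps$ on the polydisc of radius $1/\eps$.
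\end{dfn}

We set
\[
v_{g,r}(z)=v(g\,\delta_rz),\qquad h(g,r)=h(v_{g,r},B_1).
\]
Suppose that $\eps'>0$ is given and $(g,r)$ ranges over a compact subset of $G\times(0,\infty)$. If $\eps$ is small enough and $v$ is $\eps$-admissible, then all the functions $v_{g,r}$ are $\eps'$-admissible.

Our test functions are built from the kernel $p_t$ of $e^{tL}$. For $\mu\ge1$ and $0\le\kappa\le1$, consider the probability density
\[
\gamma_{\mu,\kappa}=e^{\kappa\Delta_y/\mu}p_{1/\mu}.
\]
The following lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:kernel}
\emph{(a)} We have $\|\partial^\alpha\gamma_{N,1}\|_\infty\le CN^D(CN)^{|\alpha|}$ for $|\alpha|\le3N$, and $\|\gamma_{N,1}\|_{L^2(G\setminus B_{1/2})}\le Ce^{-cN}$.

\emph{(b)} There are $g_0\in G$, $r_*,\kappa_*\in(0,1)$ and $C_*\ge1$ with the following property. For $\kappa\le\kappa_*$ and $\mu\ge C$, there is a holomorphic function $a$ on $\{z\in\CC^D:|z-g_0|<2r_*\}$ such that $|a|\le e^{C_*\mu}$, and $|a\gamma_{\mu,\kappa}-1|\le e^{-c\mu}$ at real points. The same holds with $g_0^{-1}=-g_0$ in place of $g_0$.
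\end{lem}

\subsection{Moments against waves}
Fix an integer $N\ge1$. Give the monomial $z^\alpha\partial^\beta$ the weight $w(\alpha,\beta)=|\alpha'|+2|\alpha''|+|\beta'|$, and for $\lambda\ge1$ set
\[
\Bigl\|\sum a_{\alpha\beta}z^\alpha\partial^\beta\Bigr\|_\lambda=\sum|a_{\alpha\beta}|\,\lambda^{w(\alpha,\beta)}N^{|\beta|}.
\]
Commutation with $L$ does not increase the weight. This is special to step two, and it produces the arbitrarily small factor $1/\ell$ in the next lemma.

\begin{lem}\label{lem:comm}
There is $C_1\ge1$ such that for all $\lambda,\ell\ge1$ and all sufficiently small $\eps$, depending on $\lambda e^\ell$ but not on $N$, the following holds. If $v$ is $\eps$-admissible, $\alpha$ is a multi-index and $0\le n\le N$, then $L^n(z^\alpha v)=A_nv$, where $A_n$ has order at most $2n$ and
\[
\|A_n\|_\lambda\le(C_1N^2/\ell)^n(\lambda e^\ell)^{2|\alpha|}.
\]
\end{lem}

\begin{proof}
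Since $Lv=-\cR v$, we can take $A_0=z^\alpha$ and $A_{n+1}=[L,A_n]-A_n\cR$.

The operator $L$ is a sum of monomials of order $2$ and weight $2$ whose coefficients depend only on $x$. Consider its commutator with a monomial of weight $w$ and order $|\beta|$. In each term, $j\in\{1,2\}$ derivatives fall on coefficients. Such a term has weight $w+2-2j\le w$ and order $|\beta|+2-j$. Its coefficient is at most $Cw^j$, because derivatives in $y$ do not act on the coefficients of $L$. Put $\sigma=\ell/N$. As $w^j\le2\sigma^{-j}e^{\sigma w}$, we obtain for $\rho\ge1$ that
\[
\|[L,A]\|_\rho\le C(N\sigma^{-1}+\sigma^{-2})\|A\|_{\rho e^\sigma}\le C\ell^{-1}N^2\|A\|_{\rho e^\sigma}.
\]
Next, let $A$ have order at most $2N$. Leibniz' rule and $\binom\beta\iota\le(2N)^{|\iota|}/\iota!$ give
\[
\|A\cR\|_\rho\le\rho^2N^2\|A\|_\rho\sum_{\nu,\iota}\frac{2^{|\iota|}}{\iota!}\|\partial^\iota a_\nu\|_\rho\le\rho^2N^2\|A\|_\rho\sum_\nu\|a_\nu\|_{\rho+2}.
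\]
For small $\eps$, this is at most $\ell^{-1}N^2\|A\|_\rho$ whenever $\rho\le\lambda e^\ell$. The claim follows by induction, measuring $A_n$ with $\rho=\lambda e^{\ell-n\sigma}\ge\lambda$.
\end{proof}

Let $\psi=\chi\gamma_{N,1}$, where $\chi$ is a cutoff of order $3N$ supported in $B_1$ and equal to $1$ on $B_{1/2}$. Put $\psi_s=\cos(s\sqrt{-L})\psi$. By finite speed of propagation \cite{Me}, the function $\psi_s$ is supported in $B_{1+|s|}$.

\begin{lem}\label{lem:moments}
There is $c_1>0$ such that for every $S_0\ge1$ there is $\eps>0$ with the following property. Let $v$ be $\eps$-admissible, $N\ge1/\eps$, $Nh(0,1)\le c_1$ and $1\le S\le S_0$. Then
\[
\Bigl|\int\psi_s\,z^\alpha v\Bigr|\le e^{-N/3}\quad\text{for }|s|\le S\text{ and }|\alpha|\le c_1N/S^2.
\]
\end{lem}

\begin{proof}
We first claim that for $|\beta|\le3N$ and $|s|\le S$,
\begin{equation}\label{eq:psi}
\|\partial^\beta\psi\|_\infty\le CN^D(C_2N)^{|\beta|},\qquad\|\partial^\beta\psi_s\|_2\le CN^D(C_2S)^{|\beta'|}(C_2N)^{|\beta|},
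\end{equation}
with some $C_2=C_2(m)\ge2$. The first bound follows from Lemma~\ref{lem:kernel}\,(a).

For the second, let $\widetilde Y_j$ be the right-invariant fields. Each differs from $\partial_{x_j}$ by a combination of the $x_i\partial_y$. Expand a word of length $l\le3N$ in $\widetilde Y$ and $\partial_y$, applied to $\psi$. Each derivative falls on $\psi$ or on a monomial of degree at most $3N$, and costs a factor $CN$ in both cases. So the word has $L^2$ norm at most $CN^D(CN)^l$. These words commute with $\cos(s\sqrt{-L})$, hence the same bound holds for $\psi_s$. Now expand $\partial^\beta$ in terms of such words. Since $|x_j|\le2S$ on the support of $\psi_s$, each $\partial_{x_j}$ costs $CSN$ and each $\partial_y$ costs $CN$. This proves \eqref{eq:psi}.

Suppose that $\phi$ is supported in $B_\rho$, $\rho\ge1$, and that $\|\partial^\beta\phi\|\le\rho^{|\beta'|}(C_2N)^{|\beta|}$ for $|\beta|\le3N$, in $L^2$ or in $L^\infty$. Leibniz' rule gives $\|\partial^\beta(z^\iota\phi)\|\le(\rho+3)^{w(\iota,\beta)}(C_2N)^{|\beta|}$ for every $\iota$. Therefore
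\begin{equation}\label{eq:transpose}
\|\partial^\beta A_n^t\phi\|\le C_2^{2n}\|A_n\|_{\rho+3}\bigl((\rho+3)C_2N\bigr)^{|\beta|},\qquad|\beta|\le N,\ n\le N.
\end{equation}

Apply Lemma~\ref{lem:comm} with $\lambda=C_2S+3$ and $\ell=16C_1C_2^2S^2$. Since $\log(\lambda e^\ell)\le CS^2$, for small $c_1$ we get
\[
C_2^{2n}\|A_n\|_\lambda\le e^{N/4}\Bigl(\frac N{4S}\Bigr)^{2n}.
\]
The function $I(s)=\int\psi_sz^\alpha v$ is even, and $I^{(2n)}(s)=\int\psi_sL^n(z^\alpha v)=\int vA_n^t\psi_s$. By \eqref{eq:psi} and \eqref{eq:transpose} with $\rho=C_2S$,
\[
|I^{(2N)}(s)|\le CS^{Q/2}N^De^{N/4}\Bigl(\frac N{4S}\Bigr)^{2N}.
\]
At $s=0$, we use instead \eqref{eq:transpose} with $\rho=1$, and \eqref{eq:h} at order $N$. For $n\le N$ this gives
\[
|I^{(2n)}(0)|\le CN^De^{N/4}\Bigl(\frac N{4S}\Bigr)^{2n}\bigl(4C_2Nh(0,1)\bigr)^N.
\]
The last factor is at most $e^{-N}$ if $c_1$ is small. Taylor's formula now yields
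\[
|I(s)|\le CS^{Q/2}N^De^{N/4}\Bigl(e^{-N}e^{N/4}+\frac{(N/4)^{2N}}{(2N)!}\Bigr)\le CS^{Q/2}N^De^{-N/2},
\]
which is at most $e^{-N/3}$ for large $N$.
\end{proof}

\subsection{A quadratic propagation law}
It is essential in the next statement that $C_0$ does not depend on $R_0$.

\begin{prop}\label{prop:quadratic}
There is $C_0=C_0(m)\ge1$ such that for every $R_0\ge1$ there is $\eps>0$ with the following property. If $v$ is $\eps$-admissible and $h(0,1)\le\eps$, then
\[
h(0,R)\le C_0R^2h(0,1),\qquad1\le R\le R_0.
\]
\end{prop}

\begin{proof}
Fix $c_0\in(0,1)$ with $B(\pm g_0,c_0)\subset\{|z\mp g_0|<r_*/2\}$. We first prove that
\begin{equation}\label{eq:offcenter}
h(\delta_Rg_0^{\pm1},c_0R)\le CR^2h(0,1).
\end{equation}
The two signs are treated alike, and we take $g_0$. Let $N$ be an integer with $Nh(0,1)\le c_1$ that is large in terms of $R_0$. Put
\[
S=2\sqrt{C_*+2}\,R,\qquad\mu=\frac{\eta N}{R^2},\qquad t=\frac{R^2}\mu-\frac1N,\qquad\kappa=\frac\mu{NR^4},
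\]
where $\eta\in(0,\kappa_*)$ is small and will depend only on $m$.

We have $e^{tL}\psi=(4\pi t)^{-1/2}\int e^{-s^2/4t}\psi_s\dd s$ and $R^Q(e^{tL}\gamma_{N,1})\circ\delta_R=\gamma_{\mu,\kappa}$. Define
\[
\Psi=R^Q(4\pi t)^{-1/2}\int_{-S}^Se^{-s^2/4t}\,\psi_s\circ\delta_R\dd s.
\]
This function is supported in a ball $B_C$ that does not depend on $R$. As $S^2/4t\ge(C_*+2)\mu$, Lemma~\ref{lem:kernel}\,(a) gives, for small $\eta$ and large $N$,
\begin{equation}\label{eq:Psi1}
\|\Psi-\gamma_{\mu,\kappa}\|_2\le CR^{Q/2}\bigl(N^De^{-(C_*+2)\mu}+e^{-cN}\bigr)\le e^{-(C_*+1)\mu}.
\end{equation}
In particular $\|\Psi\|_1\le C$. Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:Psi2}
\Bigl|\int\Psi z^\alpha v_{0,R}\Bigr|\le e^{-N/3}\le e^{-\mu/(3\eta)}\quad\text{for }|\alpha|\le c\mu/\eta.
\end{equation}

Let $n=\lceil(C_*+2)\mu\rceil$. Let $\chi$ be a cutoff of order $n$ supported in $\{|z-g_0|<r_*\}$ and equal to $1$ on $\{|z-g_0|\le r_*/2\}$. For $|\xi|\le\mu$, set $\phi=\chi ae^{-iz\cdot\xi}$, with $a$ from Lemma~\ref{lem:kernel}\,(b). Then $|\phi|\le e^{C_*\mu}$ and $|\phi|_n\le C^ne^{C_*\mu}$, so that
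\[
|\widehat\phi(\zeta)|\le Ce^{C_*\mu}\min\{1,(Cn/|\zeta|)^n\}.
\]
In the Fourier inversion formula for $\phi$, discard the frequencies $|\zeta|>C'\mu$ with $C'$ large. Then replace $e^{iz\cdot\zeta}$ by its Taylor polynomial of degree $\lfloor C''\mu\rfloor$ with $C''$ large. We obtain a polynomial $P$ of degree at most $C''\mu$ with $|P-\phi|\le e^{-\mu}$ on the support of $\Psi$. The moduli of its coefficients sum to at most $e^{C\mu}$. None of these constants depends on $\eta$ or $R$. By \eqref{eq:Psi2}, we can thus fix $\eta$ so that $|\int\Psi Pv_{0,R}|\le e^{-\mu}$. Now write
\[
\widehat{\chi v_{0,R}}(\xi)=\int\Bigl(\chi e^{-iz\cdot\xi}(1-a\gamma_{\mu,\kappa})+(\gamma_{\mu,\kappa}-\Psi)\phi+\Psi(\phi-P)+\Psi P\Bigr)v_{0,R}.
\]
By Lemma~\ref{lem:kernel}\,(b), \eqref{eq:Psi1} and the choice of $P$, each of the four terms is $O(e^{-c\mu})$. Lemma~\ref{lem:calc}\,(b) and (c) give $h(\delta_Rg_0,c_0R)\le C/\mu\le CR^2/N$. Taking $N=\lfloor c_1/h(0,1)\rfloor$, or $N\to\infty$ if $h(0,1)=0$, we obtain \eqref{eq:offcenter}.

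It remains to return to the origin. After decreasing $\eps$, we can apply \eqref{eq:offcenter} to the function $v_{\delta_Rg_0,c_0R}$, with ratio $1/c_0$ and with $g_0^{-1}$. This gives
\[
h(0,c_0R)\le Ch(\delta_Rg_0,c_0R)\le CR^2h(0,1).
\]
Since $R_0$ was arbitrary, we may replace $R$ by $R/c_0$.
\end{proof}

\subsection{A gain on average}
For $\eps\in(0,1)$, define
\[
\Lambda(v)=\max\{1/h(v,B_1),\,1/\eps\}\in[1,\infty].
\]
The function $g\mapsto h(g,r)$ is lower semicontinuous, so $g\mapsto\Lambda(v_{g,r})$ is measurable. We now show that the quadratic law cannot be saturated at most points. The idea of finding one favorable ball at each scale is familiar from Bourgain's work on harmonic measure \cite{Bou} and from the multiscale arguments of \cite{LM}.

\begin{prop}\label{prop:gain}
For every $\eta>0$ there are $\rho\in(0,1/4]$ and $\eps\in(0,1)$, depending only on $\eta$ and $m$, such that every $\eps$-admissible $v$ satisfies
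\[
\int_{B_1}\Lambda(v_{g,\rho})\dd g\le\eta\rho^{-2}\Lambda(v)\qquad\text{and}\qquad\sup_{g\in B_1}\Lambda(v_{g,1/2})\le C\Lambda(v).
\]
\end{prop}

\begin{proof}
Let $R\ge4$ and an integer $J\ge1$ be fixed later. Put $r_j=R^{-j}$, $\rho=r_J$ and $\Lambda(g,r)=\Lambda(v_{g,r})$. Only centers in $B_3$ and radii in $[\rho,3]$ occur below. If $\eps$ is small in terms of $\rho$, the following properties hold, with $C$ independent of $R$ and $J$.
\begin{enumerate}
\item[(P1)] $\Lambda(g,r')\le C(r/r')^2\Lambda(g,r)$ for $r'\le r$.
\item[(P2)] $\Lambda(g,r)\le C\Lambda(g',r)$ if $\dist(g,g')\le2r$.
\item[(P3)] For $r'\le r$, there is $g'\in B(g,r)$ with $\Lambda(g',r')\le C\Lambda(g,r)$.
\end{enumerate}
Property (P1) is trivial if $h(g,r')>\eps$. Otherwise it is Proposition~\ref{prop:quadratic} for $v_{g,r'}$. For (P2), Lemma~\ref{lem:calc}\,(c) gives $h(g',r)\le Ch(g,3r)$, and we then use (P1). These two properties already give the second claim.

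For (P3), rescale so that $g=0$ and $r=1$. Take a maximal $r'/2$-separated family $(g_i)$ in $B_1$. It has at most $Cr'^{-Q}$ elements, and each ball $B(g_i,r')$ meets at most $C$ of the others. Let $\chi_i(z)=\chi(\delta_{1/r'}(g_i^{-1}z))$, where $\chi$ is a cutoff of order $n$ supported in $B_1$ and equal to $1$ on $B_{1/2}$. Any $\phi\in C_c^\infty(B_1)$ is the sum of the functions $\phi_i=\phi\chi_i\prod_{j<i}(1-\chi_j)$, and $|\phi_i(g_i\delta_{r'}\cdot)|_n\le C^n|\phi|_n$. Hence
\[
\Bigl|\int v\phi\Bigr|\le\sum_ir'^Q\bigl(Cnh(g_i,r')\bigr)^n|\phi|_n.
\]
Thus $h(0,1)\le C\max_ih(g_i,r')$, which is (P3).

Call an index $0\le j<J$ \emph{good} at $g$ if $\Lambda(g,r_{j+1})\le C_3\Lambda(g,r_j)$. We claim that for a suitable $C_3=C_3(m)$, every $g\in B_1$ and every $j$ admit a point $g'\in B(g,r_j/2)$ such that $j$ is good on all of $B(g',2r_{j+1})$. Indeed, take $g'$ from (P3) with radii $r_{j+1}\le r_j/2$. For $g''\in B(g',2r_{j+1})$, the three properties give
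\[
\Lambda(g'',r_{j+1})\le C\Lambda(g',r_{j+1})\le C\Lambda(g,r_j/2)\le C\Lambda(g,r_j)\le C\Lambda(g'',r_j).
\]

Let $\cB\subset B_1$ be the set of points with no good index, and let $\cB_j$ be its open $r_j$-neighborhood. Take a maximal $2r_j$-separated family $(g_i)$ in $\cB$. The balls $B(g_i,3r_j)$ cover $\cB_j$. The balls $B(g_i',r_{j+1})$, with $g_i'$ given by the claim, are pairwise disjoint and contained in $\cB_j\setminus\cB_{j+1}$. It follows that $|\cB_{j+1}|\le(1-(3R)^{-Q})|\cB_j|$, and so
\[
|\cB|\le C\bigl(1-(3R)^{-Q}\bigr)^J.
\]
On $\cB$ we use the bound $\Lambda(g,\rho)\le C\rho^{-2}\Lambda(v)$ from (P1) and (P2). If $g\in B_1$ has a good index $j$, we apply (P1) once from $\rho$ to $r_{j+1}$ and once from $r_j$ to $1$. This gives $\Lambda(g,\rho)\le CR^{-2}\rho^{-2}\Lambda(v)$. Altogether,
\[
\int_{B_1}\Lambda(g,\rho)\dd g\le C\Bigl(R^{-2}+\bigl(1-(3R)^{-Q}\bigr)^J\Bigr)\rho^{-2}\Lambda(v).
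\]
We choose first $R$, then $J$, and finally $\eps$.
\end{proof}

\section{Smoothing properties of the solutions}\label{sec:smoothing}

\subsection{Gevrey regularity}
We use the theorem of Derridj and Zuily \cite{DZ}. It states that if real analytic vector fields $Z_j$ have step at most $k$ on an open set, then the solutions of $\sum Z_j^2u=0$ there belong to the Gevrey class of order $k$.

\begin{lem}\label{lem:gevrey}
Let $U$ be a coordinate patch on which the step is at most $k$, and let $\cK\subset U$ be compact. Then every solution on $U$ satisfies
\[
\forall\alpha,\quad\sup_{\cK}|\partial^\alpha u|\le C^{|\alpha|+1}\alpha!^k\|u\|_{L^2(U)}.
\]
\end{lem}

\begin{proof}
Put $b=b_0-\sum_{j\ge1}(\frac12X_jb_j+\frac14b_j^2)$. After shrinking $U$, take a constant $a>\sup_U|b|$. The function $e^\sigma\cos(\sqrt a\,\sigma')u(z)$ is annihilated by
\[
\sum_j\bigl(X_j+\tfrac12b_j\partial_\sigma\bigr)^2+\bigl(\sqrt{a+b}\,\partial_\sigma\bigr)^2+\partial_{\sigma'}^2,
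\]
a sum of squares of step at most $k$. Hence $u$ is Gevrey of order $k$. The solutions in $L^2(U)$ form a Hilbert space. It is the union over $l\ge1$ of the closed symmetric convex sets $\{u:\sup_\cK|\partial^\alpha u|\le l^{|\alpha|+1}\alpha!^k\text{ for all }\alpha\}$. By Baire's theorem, one of them contains a ball around $0$.
\end{proof}

\subsection{Rescaled solutions}\label{ssec:free}
We say that the fields are \emph{free} if $M$ is open in $\RR^D$ and the $X_j$ and $[X_i,X_j]$, $i<j$, form a basis at each point. In this case we put
\[
\Theta_z(x,y)=\exp\Bigl(\sum x_jX_j+\sum y_{ij}[X_i,X_j]\Bigr)z,\qquad u^{z,r}=u\circ\Theta_z\circ\delta_r,
\]
where $z$ ranges over a fixed compact set. By \cite[Theorem~5]{RS}, the leading homogeneous part of $\Theta_z^*X_j$ at $0$ is $Y_j$. Since everything is analytic, this gives
\begin{equation}\label{eq:approx}
X_j^{z,r}:=r(\Theta_z\circ\delta_r)^*X_j\longrightarrow Y_j\quad\text{as }r\to0,
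\end{equation}
uniformly in $z$ and on compact subsets of $\CC^D$. For the rest of this section, the fields are free and $u$ is a solution with $|u|\le1$. By \eqref{eq:approx}, $u^{z,r}$ is $\eps$-admissible once $r$ is small in terms of $\eps$.

\begin{lem}\label{lem:aniso}
There is $n_0$ such that for $n\ge n_0$, $0<r\le n^{-1/2}$ and $|\alpha|=n$,
\[
\sup_{(-1,1)^D}|\partial^\alpha u^{z,r}|\le(Crn^{3/2})^n.
\]
\end{lem}

\begin{proof}
It suffices to treat $r=n^{-1/2}$, since composing with $\delta_{r\sqrt n}$ gains at least a factor $(r\sqrt n)^n$. Let $v=u^{z,r}$, and let $W_j$ be the cube of half-side $2-j/(4n)$, for $0\le j\le4n$. We claim that for a large constant $A$,
\begin{equation}\label{eq:aniso}
\|\partial^\alpha v\|_{L^2(W_j)}\le C_4\sqrt n\,A^jn^{|\alpha|}\quad\text{for }|\alpha|\le2n,\ j=|\alpha|+|\alpha'|.
\end{equation}
The lemma then follows from Sobolev's inequality.

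By Lemma~\ref{lem:gevrey}, the functions $u\circ\Theta_z$ are uniformly Gevrey of order $2$ near $0$. Thus $|\partial^\alpha v|\le Cr^{2|\alpha|-|\alpha'|}(Cn^2)^{|\alpha|}$ on $W_0$ for $|\alpha|\le2n$. This gives \eqref{eq:aniso} when $|\alpha'|\le1$.

For $|\alpha'|\ge2$ we argue by induction on $j$. Write the equation of $v$ as
\[
\mathcal Av=\sum_{|\nu|\le2,\ |\nu'|\le1}\tilde a_\nu\partial^\nu v,\qquad\mathcal A=\Delta_x+\sum_{|\nu'|=2}a_\nu\partial^\nu.
\]
For large $n$, all coefficients are holomorphic and bounded on the polydisc of radius $3$, and the $a_\nu$ are small. The interior elliptic estimate in $x$, integrated in $y$, reads
\[
\|\nabla_x^2w\|_{L^2(W_j)}\le C\|\mathcal Aw\|_{L^2(W_{j-1})}+Cn^2\|w\|_{L^2(W_{j-1})}.
\]
We apply it to $w=\partial^\beta v$, where $\beta$ is obtained from $\alpha$ by removing two derivatives in $x$. Compute $\mathcal Aw$ by differentiating the equation, and consider a term in which $\partial^\iota$ falls on a coefficient. It carries a factor of size at most $C(2n)^{|\iota|}$. The remaining derivative of $v$ has order at most $|\alpha|-|\iota|$, and its index in \eqref{eq:aniso} is at most $j-\max\{1,|\iota|\}$. By induction, the right-hand side is at most
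\[
C_4\sqrt n\,A^jn^{|\alpha|}\cdot C\Bigl(A^{-4}+\sum_\iota2^{|\iota|}A^{-\max\{1,|\iota|\}}\Bigr).
\]
This proves \eqref{eq:aniso} if $A$ is large.
\end{proof}

We also need the Remez inequality of \cite{BrG}. If $P$ is a polynomial of degree at most $n$, $W$ is a cube and $F\subset W$ has positive measure, then
\begin{equation}\label{eq:remez}
\sup_W|P|\le\bigl(C|W|/|F|\bigr)^n\sup_F|P|,
\end{equation}
where $C$ depends only on the dimension.

\begin{lem}\label{lem:start}
If $r$ is small and $|u^{z,r}|\le e^{-1/r^2}$ on a subset of $B_1$ of measure $\vartheta$, then $\Lambda(u^{z,r})\ge c\vartheta^2r^{-2}$.
\end{lem}

\begin{proof}
Let $n=\lfloor c'\vartheta^2r^{-2}\rfloor$ with $c'$ small. If $n<n_0$, the claim follows from $\Lambda\ge1$. Otherwise, by Lemma~\ref{lem:aniso}, the function $u^{z,r}$ differs from its Taylor polynomial of degree $n-1$ by at most $(Cr\sqrt n)^n$ on $(-1,1)^D$. By \eqref{eq:remez},
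\[
\sup_{B_1}|u^{z,r}|\le(C/\vartheta)^n\bigl(e^{-1/r^2}+(Cr\sqrt n)^n\bigr)\le e^{-n}
\]
if $c'$ is small enough. We conclude with Lemma~\ref{lem:calc}\,(a).
\end{proof}

\section{Unique continuation estimates from measurable sets}\label{sec:proofs}

\subsection{Propagation of smallness}

\begin{prop}\label{prop:free}
There is $\delta=\delta(m)>0$ with the following property. If the fields are free, every point $z_0$ has neighborhoods $U$ and $V$ such that
\[
h(u,V)\le C|E|^{-2}N^{-\delta}
\]
whenever $u$ is a solution with $|u|\le1$, $N\ge1$, and $|u|\le e^{-N}$ on a measurable set $E\subset U$.
\end{prop}

\begin{proof}
Let $\eta=\eta(m)$ be fixed below, and take $\rho$ and $\eps$ from Proposition~\ref{prop:gain}. Write $\Lambda(z,r)=\Lambda(u^{z,r})$ for $z$ near $z_0$ and $r\le r_0$. Here $r_0$ is so small that these functions are $\eps$-admissible.

We first compare different base points. Let $g\in B_1$, $z'=\Theta_z(\delta_rg)$ and $\sigma\in\{\rho,1/2\}$. In the coordinates $\Theta_z\circ\delta_r$, the map $\Theta_{z'}\circ\delta_r$ is the exponential map of the fields $X_j^{z,r}$ and their brackets, based at $g$. By \eqref{eq:approx}, it tends to the left translation by $g$ as $r\to0$. Therefore $u^{z',2\sigma r}=(u^{z,r})_{g,\sigma}\circ\Phi$, where $\Phi\to\delta_2$ uniformly on compact subsets of $\CC^D$. For small $r_0$ we have $\Phi^{-1}(B_1)\subset B_1$, and Lemma~\ref{lem:calc}\,(c) gives
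\begin{equation}\label{eq:base}
\Lambda\bigl(\Theta_z(\delta_rg),2\sigma r\bigr)\le C_5\,\Lambda\bigl((u^{z,r})_{g,\sigma}\bigr),
\end{equation}
with $C_5$ depending only on $m$.

For $g\in B_1$, the map $z\mapsto\Theta_z(\delta_rg)$ is the time-one flow of a vector field of size $O(r)$. It and its inverse move points by at most $C_6r$, and its Jacobian lies in $[1/2,2]$. Let $U_r$ be the Euclidean ball of center $z_0$ and radius $a+2C_6r$, with a small fixed $a>0$, and let $U=U_0$. The image of $U_r$ under this map contains $U_{r/2}$. Hence, for every measurable $F\ge0$,
\begin{equation}\label{eq:fubini}
|B_1|\int_{U_{r/2}}F\le2\int_{U_r}\int_{B_1}F\bigl(\Theta_z(\delta_rg)\bigr)\dd g\dd z.
\end{equation}

Set $r_j=(2\rho)^jr_0$ and $I_j=r_j^2\int_{U_{r_j}}\Lambda(z,r_j)\dd z$. By \eqref{eq:fubini}, \eqref{eq:base} with $\sigma=\rho$, and Proposition~\ref{prop:gain},
\begin{equation}\label{eq:decay}
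I_{j+1}\le\frac{8C_5\eta}{|B_1|}\,I_j\le\frac12I_j.
\end{equation}
The last inequality fixes $\eta$, and hence $\rho$, in terms of $m$.

We may assume that $N\ge r_0^{-2}$. Let $j$ be the largest integer with $r_j^{-2}\le N$, and let $\vartheta(z)$ be the measure of $\{g\in B_1:\Theta_z(\delta_{r_j}g)\in E\}$. By \eqref{eq:fubini} we have $\int_{U_{r_j}}\vartheta\ge c|E|$. Lemma~\ref{lem:start} and the Cauchy--Schwarz inequality give $I_j\ge c|E|^2$. Together with \eqref{eq:decay}, this yields
\[
I_0\ge c2^j|E|^2\ge c|E|^2N^\delta,\qquad\delta=\frac{\log2}{2\log(1/(2\rho))}.
\]

Finally, \eqref{eq:base} with $\sigma=1/2$ and Proposition~\ref{prop:gain} show that $\Lambda(z',r_0)\le C\Lambda(z,r_0)$ whenever $|z'-z|\le cr_0^2$. A finite chain of such points gives
\[
I_0\le C\Lambda(z_0,r_0)\le C/h(u^{z_0,r_0},B_1),
\]
where we used that $h$ is bounded above. By Lemma~\ref{lem:calc}\,(c), the claim holds with $V=\Theta_{z_0}(B_{r_0})$.
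\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $z_0$ be a point of step at most two. By the lifting theorem \cite[Theorem~4]{RS}, there are fields
\[
\widetilde X_j=X_j+\sum_l\lambda_{jl}(z,\zeta)\partial_{\zeta_l},\qquad\zeta\in\RR^{D-d},
\]
that are free near $(z_0,0)$. This property depends only on the first-order Taylor polynomials of the $\lambda_{jl}$ at that point, so we may take the $\lambda_{jl}$ analytic. The function $\tilde u(z,\zeta)=u(z)$ solves the lifted equation.

Apply Proposition~\ref{prop:free} to $\tilde u$ and to the product of $E$ with a small cube. Then test against $\phi(z)\chi(\zeta)$, where $\chi$ is a cutoff of order $n$. We find that the conclusion of Proposition~\ref{prop:free} holds for $u$ near $z_0$.

Choose a compact set $\cK'\subset\cK$ of points of step at most two with $|\cK\setminus\cK'|\le\theta/2$. Cover it by finitely many of the neighborhoods $U$ just obtained. One of them meets $\{|u|\le e^{-N}\}$ in measure at least $c$, so that $h(u,V)\le CN^{-\delta}$ for the corresponding $V$. By Proposition~\ref{prop:bony}, the same bound holds on finitely many small open sets covering $\cK$. Lemmas~\ref{lem:gevrey} and~\ref{lem:calc}\,(e) complete the proof.
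\end{proof}

\subsection{Unique continuation from thick sets}
We now assume (H1)--(H3) and fix $t>0$. For an open set $\Omega\subset M$, put
\[
\|f\|_{*,\Omega}^2=\sum_{j\ge0}\Bigl(\frac{t^{2j}}{(2j)!}\Bigr)^2\|\cH^jf\|_{L^2(\Omega)}^2.
\]

\begin{lem}\label{lem:cell}
Let $B=B(z_0,R)$, $\Omega=B(z_0,R+2)$ and $\theta>0$. There is $K>0$ such that for every measurable $E\subset B$ with $|E|\ge\theta$, every $\eps\in(0,1)$ and every $f$,
\[
\|f\|_{L^2(B)}^2\le e^{K(1+|\log\eps|)^{2p}}\|f\|_{L^2(E)}^2+\eps\|f\|_{*,\Omega}^2.
\]
\end{lem}

\begin{proof}
Normalize $\|f\|_{*,\Omega}=1$. It suffices to show that for large $N$,
\begin{equation}\label{eq:cell}
\|f\|_{L^2(E)}\le e^{-N}\quad\Longrightarrow\quad\|f\|_{L^2(B)}\le C\exp(-cN^{1/(2p)}).
\end{equation}
Indeed, take $N=C(1+|\log\eps|)^{2p}$. Either \eqref{eq:cell} gives $\|f\|_{L^2(B)}^2\le\eps$, or $\|f\|_{L^2(B)}\le1\le e^N\|f\|_{L^2(E)}$.

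For $|\sigma|<t$, the series
\[
F(\sigma,\cdot)=\sum_{j\ge0}\frac{\sigma^{2j}}{(2j)!}\cH^jf
\]
converges in $L^2(\Omega)$ and solves $(\partial_\sigma^2-\cH)F=0$. This operator has the form \eqref{eq:L}, with $m+1$ fields of step at most $k$, and satisfies (H2). By Lemma~\ref{lem:gevrey}, both $F$ and $f=F(0,\cdot)$ obey uniform Gevrey bounds of order $k$ on compact sets. We must show that $F$ is small on a set of positive measure in $d+1$ dimensions.

By Chebyshev's inequality, $|f|\le Ce^{-N}$ on a set $E_1\subset E$ with $|E_1|\ge c$. We may assume that $E_1$ lies in one of finitely many fixed compact subsets of coordinate patches. Let $n=\lfloor\sqrt N\rfloor$, and tile this patch by cubes of side $n^{-k}$. Keep the cubes in which $E_1$ has density at least a small constant $c$. Their union meets $E_1$ in a set $E_2$ with $|E_2|\ge|E_1|/2$.

On such a cube, the Taylor polynomial $P$ of $f$ of degree $n-1$ satisfies
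\[
|\partial^\alpha(f-P)|\le C^nn^{k|\alpha|}/(n-|\alpha|)!,\qquad|\alpha|\le n.
\]
By \eqref{eq:remez}, we get $|P|\le C^n(e^{-N}+1/n!)\le e^{-n}$ on the cube. Markov's inequality then gives $|\partial^\alpha P|\le(2n^{k+2})^{|\alpha|}e^{-n}$. Hence $|\partial^\alpha f|\le e^{-n/2}$ on $E_2$ for $|\alpha|\le2\sqrt n$. By analyticity, the coefficients of $\cH^j$ are bounded by $(Cj)^{2j}$. It follows that $|\cH^jf|\le e^{-n/4}$ on $E_2$ for $j\le\sqrt n$.

For $|\sigma|\le t/2$, the terms of the series with $j>\sqrt n$ have total $L^2(\Omega)$ norm at most $C4^{-\sqrt n}$. By Chebyshev's inequality again, $|F|\le Ce^{-N^{1/4}}$ on half of $[-t/2,t/2]\times E_2$. Apply Theorem~\ref{thm:local} to $F/C$ on $(-3t/4,3t/4)\times B(z_0,R+1)$. This proves \eqref{eq:cell}, since $1/(2p)=\delta(m+1)/(4k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uc}]
Fix $z_0\in M$, and let $(z_i)$ be a maximal $1$-separated subset of the orbit $\Gamma z_0$. By (H3), we may enlarge $R$ so that the balls $B(z_i,R)$ cover $M$. The balls $B(z_i,1/2)$ are disjoint and have equal measure. Consequently, the balls $B(z_i,R+2)$ have bounded overlap.

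By invariance, Lemma~\ref{lem:cell} holds around each $z_i$ with the same constant. Apply it to $f=e^{-t\cH^s}g$ and $E=\omega\cap B(z_i,R)$, and sum over $i$. Since $s\ge1/2$, the spectral theorem gives
\[
\|f\|_{*,M}\le\sup_{\lambda\ge0}e^{t\sqrt\lambda-t\lambda^s}\,\|g\|_{L^2(M)}\le e^t\|g\|_{L^2(M)}.
\]
The theorem follows after dividing $\eps$ by a constant and enlarging $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spec}]
For $f\in\cE_\lambda(\cH)$, use Theorem~\ref{thm:uc} with $s=1/2$, $t=1$, $g=e^{\sqrt\cH}f$ and $\eps=\frac12e^{-2\sqrt\lambda}$. The last term is then at most $\frac12\|f\|_{L^2(M)}^2$ and can be absorbed.

Conversely, suppose that $\omega$ is not thick. By (H3), there are $\Phi_j\in\Gamma$ with $|\omega\cap B(\Phi_jz_0,j)|\to0$. Then
\begin{equation}\label{eq:escape}
\forall f\in L^2(M),\quad\|f\circ\Phi_j^{-1}\|_{L^2(\omega)}\to0.
\end{equation}
Composition with $\Phi_j^{-1}$ is unitary and commutes with $\cH$. So the inequality in \eqref{eq:spec} fails unless $\cE_\lambda(\cH)=\{0\}$.
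\end{proof}

\subsection{Null-controllability}
We use two standard facts about a selfadjoint operator $A\ge0$ on $L^2(M)$. First, suppose that $\|f\|_{L^2(M)}\le Ce^{C\lambda^a}\|f\|_{L^2(\omega)}$ on $\cE_\lambda(A)$ for all $\lambda\ge0$, with $a<1$. Then $\partial_t+A$ is exactly null-controllable from $\omega$ in every positive time. This is the Lebeau--Robbiano method \cite{LR}, see \cite[Theorem~2.8]{NTTV}. Second, approximate null-controllability with precision $\eps$ and cost $C_\eps$ is equivalent to
\begin{equation}\label{eq:weakobs}
\forall g\in L^2(M),\quad\|e^{-TA}g\|\le C_\eps\Bigl(\int_0^T\|e^{-tA}g\|_{L^2(\omega)}^2\dd t\Bigr)^{1/2}+\eps\|g\|,
\end{equation}
see \cite[Proposition~6]{TWX}.

\begin{proof}[Proof of Theorem~\ref{thm:control}]
Let $A=\cH^s$ and let $\omega$ be thick. If $s>p$, Corollary~\ref{cor:spec} gives the hypothesis of the first fact with $a=p/s$. If $s\ge1/2$, apply Theorem~\ref{thm:uc} at time $T/2$ to $e^{-(t-T/2)A}g$, with $\eps^2$ in place of $\eps$. Averaging over $t\in[T/2,T]$ and using $\|e^{-TA}g\|\le\|e^{-tA}g\|$, we obtain \eqref{eq:weakobs} with the stated cost.

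Conversely, either notion of controllability implies \eqref{eq:weakobs} for every $\eps$. If $\omega$ is not thick, insert $g\circ\Phi_j^{-1}$ and let $j\to\infty$. By \eqref{eq:escape} and dominated convergence, $\|e^{-TA}g\|\le\eps\|g\|$ for all $g$ and $\eps$. This is impossible.
\end{proof}

\appendix

\section{The regularized heat kernel}\label{app}

We prove Lemma~\ref{lem:kernel}. For $\tau\in\CC^{m'}$, let $J_\tau$ be the skew-symmetric matrix with entries $\tau_{ij}$ above the diagonal. The formula for the heat kernel on groups of step two \cite{Cy} gives
\begin{equation}\label{eq:kernel}
\gamma_{\mu,\kappa}(x,y)=c_m\mu^{m/2+m'}\int_{\RR^{m'}}V(\tau)e^{-\mu\varphi(\tau)}\dd\tau,\qquad\varphi(\tau)=\tfrac14f(\tau,x)-i\tau\cdot y+\kappa\,\tau\cdot\tau,
\end{equation}
where $V=\det^{1/2}(iJ_\tau/\sinh iJ_\tau)$ and $f=x\cdot(iJ_\tau\coth iJ_\tau)x$. By the classical expansions of $\sinh$ and $\coth$ and the skew symmetry of $J_\tau$,
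\[
V(\tau)=\prod_{l\ge1}\det\Bigl(1+\frac{J_\tau}{\pi l}\Bigr)^{-1},\qquad f(\tau,x)=x\cdot x+2\sum_{l\ge1}\Bigl(x\cdot x-x\cdot\Bigl(1+\frac{J_\tau}{\pi l}\Bigr)^{-1}x\Bigr).
\]

\begin{proof}[Proof of Lemma~\ref{lem:kernel}\,(a)]
On $\RR^{m'}$, the function $V$ is integrable, and $f(\tau,\cdot)$ is a real quadratic form with $0\le f\le C(1+|\tau|)|x|^2$. If $|\operatorname{Im}z_j|\le\rho\le1$ for all $j$ and $\kappa=1$, it follows that
\[
-\re\varphi\le C\rho(1+|\tau|)-|\tau|^2\le C\rho.
\]
Thus $|\gamma_{N,1}(z)|\le CN^De^{CN\rho}$. Cauchy's inequalities with $\rho=|\alpha|/(3N)$ give the bound on the derivatives.

By the Gaussian bound $p_t(z)\le Ct^{-Q/2}e^{-c\dist(0,z)^2/t}$, see \cite[Chapter~IV]{VSC}, the mass of $p_{1/N}$ outside $B_{1/4}$ is $O(e^{-cN})$. The Gaussian in $y$ also has mass $O(e^{-cN})$ outside any fixed neighborhood of $0$. So the mass of $\gamma_{N,1}$ outside $B_{1/2}$ is $O(e^{-cN})$. Together with the uniform bound, this gives the $L^2$ estimate.
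\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}\,(b)]
We shift the contour to a saddle point, as in \cite{BGG}. Let $\tau,\theta,x$ be real with $\|J_\theta\|\le1$. The matrices
\[
H_l=1+\frac{iJ_\theta}{\pi l},\qquad K_l=-\frac i{\pi l}H_l^{-1/2}J_\tau H_l^{-1/2}
\]
are Hermitian, with $H_l>0$ and $1+J_{\tau+i\theta}/(\pi l)=H_l^{1/2}(1+iK_l)H_l^{1/2}$. Hence
\[
|V(\tau+i\theta)|=V(i\theta)\prod_l\det(1+K_l^2)^{-1/2},
\]
which decays faster than any power of $|\tau|$. Moreover,
\begin{equation}\label{eq:ref}
\begin{aligned}
\re f(\tau+i\theta,x)-f(i\theta,x)&=2\sum_{l\ge1}\bigl|(1+K_l^2)^{-1/2}K_lH_l^{-1/2}x\bigr|^2\\
&\ge\frac c{1+|\tau|^2}\sum_{l=1}^m|J_\tau H_l^{-1}x|^2.
\end{aligned}
\end{equation}
These bounds are uniform in $\theta$, so we may integrate over $\RR^{m'}+i\theta$ in \eqref{eq:kernel}.

Choose $\theta$ such that $iJ_\theta$ has simple eigenvalues. Choose a real $x_0$ with a nonzero component in each eigenspace. By Cauchy's determinant formula, the vectors $H_l^{-1}x_0$, $1\le l\le m$, form a basis of $\CC^m$. For real $x$ near $x_0$, real $y$ and $\kappa\ge0$, inequality \eqref{eq:ref} therefore gives
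\begin{equation}\label{eq:phase}
\re\varphi(\tau+i\theta)-\varphi(i\theta)\ge c|\tau|^2/(1+|\tau|^2).
\end{equation}
By \eqref{eq:ref}, the vector $\nabla_\tau f(i\theta,x_0)$ is purely imaginary. So there is a real $y_0$ such that $i\theta$ is a critical point of $\varphi$ for $z=g_0:=(x_0,y_0)$ and $\kappa=0$. Let $\varphi_0\in\RR$ be the critical value. By \eqref{eq:phase}, the real part of the Hessian at this point is positive definite.

Fix a cube $W\subset\RR^{m'}$ centered at $0$, so small that this positivity persists on a complex neighborhood of $\overline W+i\theta$. Write $\gamma_{\mu,\kappa}=\gamma^0+\gamma^1$, where $\gamma^0$ is the contribution of $W+i\theta$. The function $\gamma^0$ is entire in $z$. By \eqref{eq:phase}, there is $c'>0$ such that
\[
|\gamma^1|\le C\mu^De^{-\mu(\varphi_0+c')}
\]
for real $z$ near $g_0$ and small $\kappa\ge0$.

For complex $z$ near $g_0$ and small $\kappa$, the phase has a critical point near $i\theta$, with critical value $\varphi_c$ near $\varphi_0$. Translate the cube so that it is centered at this critical point. After decreasing $c'$, the lateral boundary contributes $O(\mu^De^{-\mu(\varphi_0+c')})$. On the translated cube, $\re\varphi$ is strictly convex with its minimum at the center. Shrink the neighborhood of $(g_0,0)$ so that $|\varphi_c-\varphi_0|\le c'/2$. Laplace's method then gives, uniformly,
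\[
\gamma^0=\mu^{(m+m')/2}e^{-\mu\varphi_c}\bigl(b(z,\kappa)+O(\mu^{-1/2})\bigr),\qquad|b|\ge c.
\]
For large $\mu$, the function $a=1/\gamma^0$ is thus holomorphic and bounded by $e^{C_*\mu}$. At real points, $|a\gamma_{\mu,\kappa}-1|=|\gamma^1/\gamma^0|\le e^{-c\mu}$. The statement for $-g_0$ follows because $\gamma_{\mu,\kappa}$ is even.
\end{proof}

\end{document}
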